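\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\p}{\langle\, ,\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sur}{Sur}

\begin{document}

\title[Sandpile groups with their pairings: a short proof]{A Short Proof of the Distribution of Sandpile Groups with their Pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
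We give a short, elementary proof of Hodges's theorem on the limiting distribution of the sandpile group of an Erd\H{o}s--R\'enyi random graph together with its duality pairing. The same argument covers any finite set of primes, including $2$, and cokernels of random symmetric matrices. A surjection contributes to a moment exactly when the random matrix lies in one coset of a lattice. We show that the matrix is equidistributed among these cosets by a single application of the arithmetic-geometric mean inequality to its Fourier coefficients. The limiting probabilities then follow from inclusion-exclusion, with no appeal to a general moment theorem or to Haar-random matrices.
\end{abstract}

\maketitle

\section{Introduction}

The sandpile group $S_\Gamma$ of a graph $\Gamma$ is a finitely generated abelian group built from the Laplacian of $\Gamma$. It is finite when $\Gamma$ is connected, and its torsion subgroup carries a canonical perfect symmetric pairing \cite{BL}. Clancy, Leake, and Payne \cite{CLP} conjectured a Cohen--Lenstra type law for the group and its pairing when $\Gamma$ is random. Clancy, Kaplan, Leake, Payne, and Wood \cite{CKLPW} established this law for Haar-random symmetric $p$-adic matrices. For random graphs, Wood \cite{Wood} found the distribution of the group, and Hodges \cite{Hodges} proved the conjecture with the pairing included. The purpose of this paper is to give a much shorter proof of Hodges's theorem.

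Let $P$ be a nonempty finite set of primes. A \emph{$P$-group} is a finite abelian group whose order has all its prime factors in $P$. For an abelian group $X$, let $X_P$ be the sum of its $p$-primary torsion subgroups over $p\in P$. If $\delta$ is a perfect symmetric pairing on a $P$-group $G$, put
\[
\mu_P(G,\delta)=\frac{\prod_{p\in P}\prod_{k\ge1}(1-p^{1-2k})}{|G|\,|\Aut(G,\delta)|},
\]
where $\Aut(G,\delta)$ is the group of automorphisms preserving $\delta$.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 10.5]{Hodges}}]\label{thm:graph}
Fix $0<q<1$, and let $S$ be the sandpile group of $\Gamma\in G(n,q)$. For every $P$-group $G$ with a perfect symmetric pairing $\delta$,
\[
\lim_{n\to\infty}\Prob\big((S_P,\p)\simeq(G,\delta)\big)=\mu_P(G,\delta).
\]
\end{theorem}

Like Hodges, we work with a pairing on the dual group $\h S=\Hom(S,\Q/\Z)$, recalled in Section \ref{sec:pairings}. For a finite abelian group $A$ with a symmetric pairing $\beta$, let $\Emb(A,\beta)$ be the set of injective homomorphisms $A\to\h S$ that pull this pairing back to $\beta$. Transposition identifies it with the set $\Sur^*(S,\h A)$ of \cite{Hodges}. We also reprove Hodges's formula for the moments, with its exponential error term.

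\begin{theorem}[{\cite[Theorems 1.2 and 8.2]{Hodges}}]\label{thm:intro-moments}
Let $S$ be as in Theorem \ref{thm:graph}. For every finite abelian group $A$ with a symmetric pairing $\beta$, perfect or not, there is $c>0$ such that
\[
\E\,\#\Emb(A,\beta)=|A|^{-1}+O(e^{-cn}).
\]
\end{theorem}

\subsection{Connections to random matrices}
Fix $0<\alpha<1$. Call a random integer $\xi$ \emph{balanced} if $\Prob(\xi\equiv t\bmod p)\le1-\alpha$ for all $p\in P$ and $t\in\Z$. Our proof treats graphs and the following matrices simultaneously.

\begin{theorem}[{\cite[Theorem 1.3 and Section 10]{Hodges}}]\label{thm:matrix}
For each $n$, let $M$ be a random symmetric $n\times n$ integer matrix whose entries on and above the diagonal are independent and balanced, and let $S=\Z^n/M\Z^n$. For every $P$-group $G$ with a perfect symmetric pairing $\delta$,
\[
\lim_{n\to\infty}\Prob\big((S_P,\p)\simeq(G,\delta)\big)=\mu_P(G,\delta).
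\]
\end{theorem}

Shen \cite{Shen} has given a second proof of Theorem \ref{thm:matrix}, with a rate of convergence. That proof exposes one row and column at a time, needs a separate analysis at the prime $2$, and ends by comparison with the Haar computation of \cite{CKLPW}. Its main theorem assumes independent diagonal entries, which a Laplacian does not have. Jung, Lee, and Yu \cite{JLY} treat graphs and several matrix models in a common framework and reach the sharp sparsity threshold, for the groups without their pairings. We do not recover the rates of \cite{Shen} or the sparse range of \cite{JLY}.

\subsection{Our methods}
We follow Wood's moment method \cite{Wood}, with the moments introduced by Hodges, and simplify it in three places.

First, let $F$ be a surjection from the lattice containing the columns of $M$ onto a fixed finite group, and let $K$ be its kernel. The two conditions that $F$ kills the columns of $M$ and that $F$ respects the pairings together say that $M$ lies in one coset of $\Sym_2K$. Congruences of this kind appear in \cite[Lemma 4.1]{Hodges}. Reading them as a coset removes the need to lift $F$ to a larger group. It also lets us handle the Laplacian directly, without conditioning on its diagonal or extending the pairing.

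Second, for typical $F$ the quotient by $\Sym_2K$ has linearly many generating sets that barely overlap. Averaging over them bounds the sum of all the nontrivial Fourier coefficients at once. This replaces the classification of characters as special, weak, or robust in \cite{Wood} and \cite[Sections 5 and 6]{Hodges}, and it is the main saving. The idea of averaging over many generating sets comes from the work of Alon, Linial, and Meshulam on additive bases \cite{ALM}. For atypical $F$ we use a two-stage exposure as in \cite[Lemma 5.4]{Wood}, with the frequent values of $F$ taking the place of Wood's notion of depth.

Third, a subgroup on which the pairing is perfect splits off orthogonally. So we need only detect whether its complement has $p$-torsion, and a one-variable inclusion-exclusion does this. The inequality we use is the type employed by Sawin \cite[Section 2]{Sawin}, and it is a very special case of the approach of Sawin and Wood \cite{SW}. It yields $\mu_P$ explicitly, so neither the general theorem of \cite{SW} nor the distribution computed in \cite{CKLPW} is needed.

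The only results we use without proof are the Smith normal form, standard binomial tail bounds, and Euler's identity \eqref{eq:euler}.

\subsection{Outline of the paper}
Sections \ref{sec:background} and \ref{sec:pairings} set up the two random models and their pairings. We compute the moments in Sections \ref{sec:coset}--\ref{sec:sum} and deduce the distribution in Section \ref{sec:sieve}.

\section{Background}\label{sec:background}

\subsection{Notation}
Pairings are bilinear and take values in $\Q/\Z$. A symmetric pairing on a finite abelian group $G$ is \emph{perfect} if the induced map $G\to\h G$ is an isomorphism. We write $[n]=\{1,\dots,n\}$ and let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For a subgroup $K\subset\Z^n$ and $I\subset[n]$, let $K_I$ consist of the vectors of $K$ supported in $I$.

\subsection{Symmetric tensors}
For a subgroup $K\subset\Z^n$, let $\Sym_2K$ be the additive group of matrices generated by the $vv^t$ with $v\in K$. If $k_1,k_2,\dots$ is a basis of $K$, then the elements of $\Sym_2K$ are exactly the sums $\sum_{i,j}c_{ij}k_ik_j^t$ with $(c_{ij})$ a symmetric integer matrix, and the $c_{ij}$ are unique. We will need that
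\begin{equation}\label{eq:support}
\Sym_2K_I=\{N\in\Sym_2K: N\text{ is supported in }I\times I\}.
\end{equation}
Indeed, $K/K_I$ is torsion-free, so a basis of $K_I$ extends to a basis of $K$. If the columns of $\sum c_{ij}k_ik_j^t$ lie in $K_I$, then $c_{ij}=0$ whenever $k_i\notin K_I$, and by symmetry whenever $k_j\notin K_I$.

\subsection{The two models}
Each model consists of a direct summand $V$ of $\Z^n$, a family $\cale$ of subsets of $[n]$, and a matrix $E_\sigma\in\Sym_2V$ for each $\sigma\in\cale$. We write $E_{ij}$ for $E_{\{i,j\}}$.
\begin{itemize}
\item In the \emph{matrix model}, $V=\Z^n$ and $\cale$ consists of the subsets of size one or two. We set $E_{ii}=e_ie_i^t$, and $E_{ij}=e_ie_j^t+e_je_i^t$ for $i\ne j$.
\item In the \emph{graph model}, $V$ is the group of vectors with coordinate sum $0$ and $\cale$ consists of the subsets of size two. We set $E_{ij}=-(e_i-e_j)(e_i-e_j)^t$.
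\end{itemize}
Let $r\in\{n,n-1\}$ be the rank of $V$. In both models,
\begin{equation}\label{eq:expand}
N=\sum_{\{i,j\}\in\cale}N_{ij}E_{ij}\qquad\text{for all }N\in\Sym_2V.
\end{equation}
In the graph model this holds because both sides have the same off-diagonal entries and have row sums $0$.

Given independent balanced random integers $\xi_\sigma$, not necessarily identically distributed, put
\[
M=\sum_{\sigma\in\cale}\xi_\sigma E_\sigma,\qquad S=V/M\Z^n.
\]
The matrix model is the setting of Theorem \ref{thm:matrix}. In the graph model, take the $\xi_\sigma$ to be the edge indicators of $\Gamma\in G(n,q)$, which are balanced for every $P$ with $\alpha=\min(q,1-q)$. Then $M$ is the Laplacian of $\Gamma$, with the sign convention of \cite{Hodges}, and $S$ is by definition the sandpile group.

\section{Pairings associated to symmetric matrices}\label{sec:pairings}

We recall the two pairings attached to $M\in\Sym_2V$; compare \cite[Section 3]{Hodges}. Let
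\[
Y=\{x\in\Q^n:Mx\in\Z^n\}.
\]
Since $V$ is a direct summand of $\Z^n$, we have $MY\subset V$. The map $x\mapsto[Mx]$ sends $Y$ onto the torsion subgroup of $S$. The canonical pairing \cite{BL} on this subgroup is
\[
\ip{[Mx],[My]}=x^tMy\bmod\Z.
\]

Every homomorphism $V\to\Q/\Z$ has the form $\chi_x(v)=x^tv\bmod\Z$ for some $x\in\Q^n$, and $\chi_x$ factors through $S$ if and only if $x\in Y$. Define a symmetric pairing on $\h S$ by
\[
\ip{\chi_x,\chi_y}=x^tMy\bmod\Z.
\]
This is well defined because the right side equals both $\chi_x(My)$ and $\chi_y(Mx)$.

\begin{lemma}\label{lem:dual}
If $S$ is finite, then $S$ and $\h S$ are isomorphic as groups with pairings. If $S$ is infinite, then $\h S$ contains a copy of $\Q/\Z$ on which the pairing is zero.
\end{lemma}

\begin{proof}
If $S$ is finite, the kernel of $M$ on $\Q^n$ is the orthogonal complement $V^\perp$ of $V$. The surjections $Y\to S$ and $Y\to\h S$ then have the same kernel $\Z^n+V^\perp$, and both pairings are induced by $x^tMy$. If $S$ is infinite, it surjects onto $\Z$, so $\Q/\Z$ embeds in $\h S$. Every pairing on $\Q/\Z$ is zero, since this group is both divisible and torsion.
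\end{proof}

\section{Obtaining the moments I: The equations define a coset}\label{sec:coset}

Fix a $P$-group $A$ with a symmetric pairing $\beta$. In this section and the next two, put $G=\h A$ and identify $A$ with $\h G$. The injections $A\to\h S$ are the maps $\chi\mapsto\chi\circ F$, where $F:V\to G$ is a surjection that kills $M\Z^n$. For any surjection $F:V\to G$, define
\[
C_F=\{M\in\Sym_2V: F(M\Z^n)=0\text{ and }\ip{\chi\circ F,\chi'\circ F}=\beta(\chi,\chi')\text{ for all }\chi,\chi'\in A\}.
\]
Then
\begin{equation}\label{eq:first-moment}
\E\,\#\Emb(A,\beta)=\sum_{F:V\twoheadrightarrow G}\Prob(M\in C_F).
\end{equation}

\begin{lemma}\label{lem:coset}
Let $F:V\to G$ be a surjection with kernel $K$. Then $\Sym_2K$ has index $|G|^{r+1}$ in $\Sym_2V$, and $C_F$ is one of its cosets.
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_r$ of $V$ and positive integers $d_i$ such that $d_1v_1,\dots,d_rv_r$ is a basis of $K$. Write $M=\sum c_{ij}v_iv_j^t$ with $(c_{ij})$ symmetric. Then $M\in\Sym_2K$ if and only if $d_id_j\mid c_{ij}$ for all $i,j$. The index is therefore $\prod_{i\le j}d_id_j=(\prod_id_i)^{r+1}=|G|^{r+1}$.

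Choose $x_i\in\Q^n$ with $x_i^tv_i=1/d_i$ and $x_i^tv_j=0$ for $j\ne i$. Then $\chi_{x_i}=a_i\circ F$ for elements $a_i$ that generate $A$ and satisfy $d_ia_i=0$. We have
\[
Mx_i=\sum_j\frac{c_{ij}}{d_i}v_j,\qquad x_i^tMx_j=\frac{c_{ij}}{d_id_j}.
\]
So $M\in C_F$ if and only if, for all $i$ and $j$,
\[
d_i\mid c_{ij}\qquad\text{and}\qquad\frac{c_{ij}}{d_id_j}\equiv\beta(a_i,a_j)\bmod\Z.
\]
Since $d_j\beta(a_i,a_j)=0$, the second condition implies the first. The second condition is symmetric in $i$ and $j$, and it prescribes exactly one residue class for $c_{ij}$ modulo $d_id_j$.
\end{proof}

\section{Obtaining the moments II: Equidistribution}\label{sec:mixing}

We now show that $M$ is nearly uniform modulo $\Sym_2K$ whenever $F$ is already surjective on each of many disjoint sets of coordinates.

\begin{lemma}\label{lem:mixing}
For every $P$-group $G$ there is $\rho\in(0,1)$, depending only on $\alpha$ and $G$, such that the following holds in both models. Let $F:V\to G$ have kernel $K$, and suppose that $\tau_1,\dots,\tau_m\subset[n]$, with $m\geq1$, are disjoint and satisfy $F(V_{\tau_s})=G$ for each $s$. Then every coset $C$ of $\Sym_2K$ in $\Sym_2V$ satisfies
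\[
\Big|\,|G|^{r+1}\,\Prob(M\in C)-1\Big|\le\big(1+|G|^2\rho^m\big)^{n^2}-1.
\]
\end{lemma}

\begin{proof}
We may assume $G\ne0$. Put $a=|G|^2$ and $Q=\Sym_2V/\Sym_2K$. The group $Q$ has order $|G|^{r+1}$ by Lemma \ref{lem:coset}, and it is killed by $a$ because $|G|V\subset K$.

Let $\cale_s$ be the set of $\sigma\in\cale$ that meet $\tau_s$. We claim that the $E_\sigma$ with $\sigma\in\cale_s$ generate $Q$. Given $v\in V$, choose $u\in V_{\tau_s}$ with $F(u)=F(v)$. Then $k=v-u$ lies in $K$ and agrees with $v$ outside $\tau_s$. Thus the $(i,j)$ entry of $vv^t-kk^t$ vanishes when $i,j\notin\tau_s$. By \eqref{eq:expand}, this matrix is an integer combination of the $E_\sigma$ with $\sigma\in\cale_s$. The $vv^t$ generate $\Sym_2V$, so the claim follows.

Next, let $\zeta\ne1$ be an $a$th root of unity, and let $\xi,\xi'$ be independent copies of a balanced random integer. The order of $\zeta$ is divisible by a prime in $P$, so $\zeta^{\xi-\xi'}\neq1$ with probability at least $\alpha$. Hence
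\[
|\E\,\zeta^\xi|^2=\E\operatorname{Re}\zeta^{\xi-\xi'}\le1-\alpha+\alpha\cos(2\pi/a).
\]
Define $\rho\in(0,1)$ by setting $\rho^4$ equal to the right side, so that $|\E\,\zeta^\xi|\le\rho^2$.

For a character $\psi:Q\to\mathbb{C}^\times$, let $w(\psi)$ be the number of $\sigma\in\cale$ with $\psi(E_\sigma)\ne1$, and let $w_s(\psi)$ be the number of these that lie in $\cale_s$. Each $\sigma$ meets at most two of the $\tau_s$, so $\sum_sw_s(\psi)\le2w(\psi)$. Independence and the arithmetic-geometric mean inequality give
\[
|\E\,\psi(M)|\le\rho^{2w(\psi)}\le\prod_{s=1}^m\rho^{w_s(\psi)}\le\frac1m\sum_{s=1}^m\rho^{mw_s(\psi)}.
\]
For each $s$, the claim shows that $\psi$ is determined by the tuple of $a$th roots of unity $(\psi(E_\sigma))_{\sigma\in\cale_s}$. Summing over all such tuples other than $(1,\dots,1)$, we obtain
\[
\sum_{\psi\ne1}\rho^{mw_s(\psi)}\le\big(1+(a-1)\rho^m\big)^{|\cale_s|}-1\le(1+a\rho^m)^{n^2}-1.
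\]
Therefore $\sum_{\psi\ne1}|\E\,\psi(M)|\le(1+a\rho^m)^{n^2}-1$. By Fourier inversion on $Q$, this sum is at least $\big||Q|\,\Prob(M\in C)-1\big|$.
\end{proof}

\section{Obtaining the moments III: Summing over surjections}\label{sec:sum}

The next result contains Theorem \ref{thm:intro-moments}.

\begin{theorem}\label{thm:moments}
In both models, every $P$-group $A$ with a symmetric pairing $\beta$ satisfies
\[
\E\,\#\Emb(A,\beta)=|A|^{-1}+O(e^{-cn}),
\]
where $c>0$ and the implied constant depend only on $\alpha$ and $A$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large, and we allow $c$ to decrease from line to line. Recall that $G=\h A$. Fix $0<\eta<1/2$ so small that
\begin{equation}\label{eq:entropy}
\sum_{s\le\eta n}\binom ns|G|^s(1-\alpha)^{n-s}\le e^{-cn}.
\end{equation}
This is possible because the left side is at most $\big(e^{h(\eta)}|G|^\eta(1-\alpha)^{1-\eta}\big)^n$, where the entropy $h(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$ tends to $0$ with $\eta$. Put $m=\lceil\eta n/|G|\rceil$.

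Each surjection $F:V\to G$ has exactly $|G|^{n-r}$ extensions $f:\Z^n\to G$. Writing $C_f$ for $C_F$, we can restate \eqref{eq:first-moment} as
\begin{equation}\label{eq:colorings}
\E\,\#\Emb(A,\beta)=|G|^{r-n}\sum_{f:\,f(V)=G}\Prob(M\in C_f).
\end{equation}
Think of $f(e_i)$ as the color of $i$, and call a color \emph{frequent} if it is used at least $m$ times. Let $I$ be the set of indices with frequent colors, and let $H=f(V_I)$. Then $n-|I|\le\eta n$.

Choose disjoint sets $\tau_1,\dots,\tau_m\subset I$, each containing one index of every frequent color. Replacing each $e_i$ in a vector by a basis vector of the same color changes neither its coordinate sum nor its image under $f$. Hence
\begin{equation}\label{eq:tau}
f(V_{\tau_s})=H\qquad\text{for all }s.
\end{equation}

\smallskip\noindent\emph{The terms with $H=G$.}
By Lemmas \ref{lem:coset} and \ref{lem:mixing}, each of these terms equals $(1+O(e^{-cn}))|G|^{-r-1}$. They include every $f$ for which all colors are frequent, so by the Chernoff bound there are $(1-O(e^{-cn}))|G|^n$ of them. Their contribution to \eqref{eq:colorings} is $|G|^{-1}+O(e^{-cn})$.

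\smallskip\noindent\emph{The terms with $H\ne G$.}
Write $M=M'+M''$, where $M'=\sum_{\sigma\subset I}\xi_\sigma E_\sigma$. The two summands are independent, and $M'$ is an instance of the same model on the index set $I$, with lattice $V_I$.

We first expose $M''$. If $M\in C_f$, then $f$ kills the columns of $M$. The columns of $M'$ lie in $V_I$, so this forces
\begin{equation}\label{eq:columns}
f(M''e_j)=\sum_{i\notin I}\xi_{ij}\,f(E_{ij}e_j)\in H\qquad\text{for every }j\in I.
\end{equation}
Here $E_{ij}e_j$ is $e_i$ in the matrix model and $e_i-e_j$ in the graph model. For fixed $j\in I$, these vectors together with $V_I$ generate $V$. Since $f(V)=G\neq H$, some coefficient $f(E_{ij}e_j)$ is nonzero in $G/H$. Given the other variables, the $j$th condition in \eqref{eq:columns} thus confines this $\xi_{ij}$ to one residue class modulo a prime in $P$. Different $j\in I$ involve disjoint sets of variables, so \eqref{eq:columns} has probability at most $(1-\alpha)^{|I|}$.

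Now fix $M''$, and let $K=V\cap\ker f$. By Lemma \ref{lem:coset} and \eqref{eq:support}, the set of $M'\in\Sym_2V_I$ with $M'+M''\in C_f$ is either empty or a coset of $\Sym_2K_I$. By \eqref{eq:tau}, Lemma \ref{lem:mixing} applies to $M'$ and the surjection $f:V_I\to H$, whose kernel is $K_I$. As $V_I$ has rank at least $|I|-1$, the coset has probability at most $2|H|^{-|I|}$ for large $n$. Altogether,
\[
\Prob(M\in C_f)\le2(1-\alpha)^{|I|}|H|^{-|I|}.
\]

The colors on $I$ lie in a single coset of $H$, because $e_i-e_j\in V_I$ for $i,j\in I$. So at most $|G|^{n-|I|+1}|H|^{|I|}$ maps $f$ give rise to a specified pair $(I,H)$. The powers of $|H|$ cancel, and these $f$ contribute at most $2|G|^{n-|I|+1}(1-\alpha)^{|I|}$ to \eqref{eq:colorings}. By \eqref{eq:entropy}, the sum over all $I$ and the finitely many $H$ is $O(e^{-cn})$.
\end{proof}

\section{The moments determine the distribution}\label{sec:sieve}

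For a prime $p$ and integers $k,d\ge0$, put
\[
t_{p,k}(d)=\prod_{i=1}^k\frac{p^d-p^{i-1}}{p^i-1}.
\]
The product of the numerators counts the injections $\F_p^k\to\F_p^d$, so $t_{p,k}(d)\ge0$. We use the following analogue of the Bonferroni inequalities.

\begin{lemma}\label{lem:sieve}
For $\ell\ge1$, let $u_{p,\ell}(d)=\sum_{k<\ell}(-1)^kt_{p,k}(d)$. Then $|u_{p,\ell}(d)-\mathbf 1_{d=0}|\le t_{p,\ell}(d)$.
\end{lemma}

\begin{proof}
Induction on $\ell$ gives
\[
u_{p,\ell}(d)=\prod_{i=1}^{\ell-1}\frac{p^i-p^d}{p^i-1},\qquad(-1)^\ell t_{p,\ell}(d)=\frac{1-p^d}{p^\ell-1}\,u_{p,\ell}(d).
\]
Thus $u_{p,\ell}(d)$ equals $1$ if $d=0$ and vanishes if $0<d<\ell$. If $d\ge\ell$, the second identity gives $|u_{p,\ell}(d)|\le t_{p,\ell}(d)$.
\end{proof}

We also need Euler's identity \cite[Corollary 2.2]{Andrews}:
\begin{equation}\label{eq:euler}
\sum_{k\ge0}\frac{z^k}{(1-x)(1-x^2)\cdots(1-x^k)}=\prod_{i\ge0}\frac1{1-zx^i}\qquad(|x|,|z|<1).
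\end{equation}
Put $c_{p,k}=p^{-k}\prod_{i=1}^k(1-p^{-i})^{-1}$, which tends to $0$ as $k\to\infty$. Taking $x=1/p$ and $z=-1/p$ in \eqref{eq:euler} gives
\begin{equation}\label{eq:constant}
\sum_{k\ge0}(-1)^kc_{p,k}=\prod_{i\ge1}\frac{1-p^{-i}}{1-p^{-2i}}=\prod_{k\ge1}(1-p^{1-2k}).
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:graph} and \ref{thm:matrix}]
We work in either model. Choose $p\in P$ and $b\geq1$. By Lemma \ref{lem:dual}, the set $\Emb(\Z/p^b\Z,0)$ is nonempty when $S$ is infinite. Theorem \ref{thm:moments} therefore gives $\limsup_n\Prob(S\text{ is infinite})\le p^{-b}$. Since $b$ is arbitrary, $S$ is finite with probability tending to $1$. By Lemma \ref{lem:dual} again, it suffices to find the limit of
\[
\pi_n=\Prob\big((\h S_P,\p)\simeq(G,\delta)\big).
\]

Let $\phi\in\Emb(G,\delta)$. Because $\delta$ is perfect, each $x\in\h S$ has a unique $g\in G$ with $x-\phi(g)$ orthogonal to $\phi(G)$. In other words,
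\[
\h S=\phi(G)\oplus\phi(G)^\perp.
\]
Let $d_p(\phi)$ be the $\F_p$-dimension of the subgroup of $\phi(G)^\perp$ killed by $p$. It is finite since $S$ is finitely generated. The map $\phi$ is an isomorphism onto $\h S_P$ exactly when $d_p(\phi)=0$ for all $p\in P$. Hence
\begin{equation}\label{eq:count}
|\Aut(G,\delta)|\,\pi_n=\E\sum_{\phi\in\Emb(G,\delta)}\ \prod_{p\in P}\mathbf 1_{d_p(\phi)=0}.
\end{equation}

Fix integers $k_p\ge0$ for $p\in P$, and let $B=\bigoplus_p\F_p^{k_p}$. A pair consisting of $\phi\in\Emb(G,\delta)$ and an injection $B\to\phi(G)^\perp$ is the same as an element of $\Emb(G\oplus B,\delta\oplus\beta)$ for some symmetric pairing $\beta$ on $B$, where $\delta\oplus\beta$ is the orthogonal sum. There are $\prod_pp^{k_p(k_p+1)/2}$ choices of $\beta$. By Theorem \ref{thm:moments}, each contributes $1/(|G||B|)$ in the limit to the expected number of pairs. Dividing by $\prod_p\prod_{i=1}^{k_p}(p^i-1)$, we find that
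\begin{equation}\label{eq:factorial}
\lim_{n\to\infty}\E\sum_{\phi\in\Emb(G,\delta)}\ \prod_{p\in P}t_{p,k_p}(d_p(\phi))=\frac1{|G|}\prod_{p\in P}c_{p,k_p}.
\end{equation}

Now fix $\ell\geq1$. Write each $u_{p,\ell}(d_p)$ as $\mathbf 1_{d_p=0}$ plus an error and expand the product over $p$. Lemma \ref{lem:sieve} gives
\[
\Big|\prod_{p\in P}\mathbf 1_{d_p=0}-\prod_{p\in P}u_{p,\ell}(d_p)\Big|\le\prod_{p\in P}\big(1+t_{p,\ell}(d_p)\big)-1.
\]
Both $\prod_pu_{p,\ell}(d_p)$ and the right side are finite linear combinations of products $\prod_pt_{p,k_p}(d_p)$. We may therefore put $d_p=d_p(\phi)$, sum over $\phi$, take expectations, and apply \eqref{eq:count} and \eqref{eq:factorial}. The result is
\[
\limsup_{n\to\infty}\Big|\,|G|\,|\Aut(G,\delta)|\,\pi_n-\prod_{p\in P}\sum_{k<\ell}(-1)^kc_{p,k}\Big|\le\prod_{p\in P}(1+c_{p,\ell})-1.
\]
As $\ell\to\infty$ the right side tends to $0$, and \eqref{eq:constant} shows that $\pi_n\to\mu_P(G,\delta)$.
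\end{proof}

\end{document}
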